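\documentclass[12pt,reqno]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\let\p\partial
\let\ge\geqslant
\let\le\leqslant
\let\t\tilde
\let\la\lambda
\let\eps\varepsilon
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\const}{\mathrm{const}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Integrable Hamiltonian equations of arbitrary order\\[2mm]
with the Hamiltonian operator $D_x$}

\bigskip
\begin{minipage}{135mm}
\small ABSTRACT. We prove the conjecture, stated by Meshkov and Sokolov, that a non-linear integrable equation $u_t=D_x\frac{\delta H}{\delta u}$ of any order belongs to the hierarchy of a Hamiltonian equation of order three or five. One symmetry of order higher than that of the equation is enough for this conclusion.
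\end{minipage}
\end{center}

\section{Introduction.}

This paper deals with the equations
\begin{equation}\label{Ham}
u_t=F,\qquad F=D_x\left(\frac{\delta H}{\delta u}\right),\qquad H=H(x,u,u_1,u_2,\dots),
\end{equation}
where $u_i=\p^iu/\p x^i$. We assume that $F$ has order $n>1$. This order is necessarily odd.

Meshkov and Sokolov listed the equations \eqref{Ham} with infinitely many higher symmetries for $n=3$ in \cite{ms3} and for $n=5$ in \cite{ms5}. In the second paper they state the conjecture that every integrable hierarchy contains an equation of order three or five, so that their lists cover all orders. For weighted homogeneous equations $u_t=u_n+\dots$ that are polynomial in the derivatives, a reduction to low orders is due to Sanders and Wang \cite{sw,sw2}. For a non-constant leading coefficient, Bilge and Mizrahi \cite{bm} found the top terms of integrable equations of order $n\le15$ under additional assumptions.

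We prove the conjecture for all equations \eqref{Ham}, with no polynomiality, homogeneity or translation invariance assumed. We also replace the infinite hierarchy in the hypothesis by one symmetry of order greater than $n$. That one symmetry should suffice for scalar equations was conjectured by Fokas \cite{fokas}.

The proof combines the canonical densities of the symmetry approach \cite{mss}, generated as in \cite{cll,ms3}, with the symbolic method \cite{sw,mnw} and a theorem of Beukers \cite{beu}. We apply symbols to the Taylor expansion of $F$ at a generic jet. The weights involved are close to the level grading used in \cite{bm}, and the study of integrability through resonances goes back to \cite{zs}. The symbols determine the orders of the canonical densities, and one of these densities turns out to be the required Hamiltonian.

All functions below are complex analytic, depend on finitely many of $x,u,u_1,\dots$, and do not depend on $t$. All statements are local, near a generic point. We write $D=D_x$, $E=\delta/\delta u$ and
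$$
f_*=\sum_i\frac{\p f}{\p u_i}D^i,\qquad D_Xf=f_*(X),\qquad [X,Y]=D_XY-D_YX,\qquad X_f=DE(f).
$$
The symbol $\p_x$ is the derivative in the explicit variable $x$. A \emph{symmetry} is a function $G$ with $[F,G]=0$. The relation $f\sim g$ means $f-g\in\operatorname{Im}D$, or equivalently $E(f)=E(g)$. We use the standard formulas \cite{olver}
\begin{equation}\label{PB}
\begin{gathered}
D_{X_f}g\sim-D_{X_g}f,\qquad E(D_{X_f}g)=D_{X_f}E(g)-D_{X_g}E(f),\\
D_F(u^2/2)\sim\p_xH.
\end{gathered}
\end{equation}
Thus $[X_f,X_g]$ has the Hamiltonian $D_{X_f}g$. If $D_{X_f}g\sim0$, then $f$ and $g$ are \emph{in involution}. Linear equations are allowed to have a term depending on $x$ alone.

\subsection{Canonical transformations.}\label{sec:tr}
Put
$$
a=(\p F/\p u_n)^{-1/n}.
$$
A point transformation $(x,u)\to(y,v)$ is \emph{canonical} if $dx\wedge du=dy\wedge dv$. It preserves the class \eqref{Ham}, with $H\,dx$ and $a\,dx$ transforming as differential forms. Most often we need the linear ones, $x=f(y)$, $u=v/f'+g(y)$. We also rescale $t$ freely.

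We shall need one reciprocal transformation (cf.\ \cite{ms3,ms5}). Let $\PP$ be the ring of polynomials in $u_1,u_2,\dots$ whose coefficients depend on $u$ only. The words \emph{at constants} mean ``for $u_1=u_2=\dots=0$''. If $f\in\PP$ vanishes at constants and $f\sim0$, then $f\in D\PP$.

Suppose that $D_X(u^2)=D\theta$. In the variables
\begin{equation}\label{rec}
dy=u^2dx+\theta\,dt,\qquad w=1/u
\end{equation}
the flow $u_t=X$ becomes $w_t=\t X=-u^{-2}X+\theta u^{-4}u_1$. Commuting flows go to flows whose commutator is a constant multiple of $w_y$, since $y$ is defined up to a constant.

Let $X=X_f$ with $f\in\PP$, and put $\gamma=E(f)$. Let $\tau\in\PP$ be the variational derivative of $\int f\,dx$ with respect to the line element $dx$. Invariance under reparametrization gives $D\tau=u_1\gamma$. We can therefore take $\theta=2u\gamma-2\tau$, and then $\t X=D_y(2w\tau-\gamma)$. Since $\delta u=-w^{-2}\delta w$ and $\delta(dx)=2w\,\delta w\,dy$, this flow is Hamiltonian with the density $\t f=w^2f$. The map $f\to\t f$ is its own inverse, preserves orders of flows greater than 1, and replaces $a$ by $a/u^2$. It also preserves involutivity, because the fluxes of the corresponding conservation laws lie in $\PP$.

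\subsection{Integrability conditions.}
We say that $X$ has \emph{type} $(m,c)$ if its order is at most $m$ and $\p X/\p u_m=c\,a^{-m}$. It is well known that for a symmetry with $m\ge2$ the factor $c$ is constant \cite{mss}.

Consider a series $\rho=\sum_{j\ge-1}\rho_j\la^{-j}$ with $\rho_{-1}=a$ and $\rho_0=D\ln a$, and put $\rho_j=0$ for $j<-1$. The coefficient of $\la^{-j}$ in a series $\xi$ is denoted by $[\xi]_j$. For any $X$ let
$$
\sigma_X=\sum_i\frac{\p X}{\p u_i}(D+\rho)^i(1),\qquad \eps_X=D_X\rho-D\sigma_X .
$$
Then $[\eps_X]_j\sim D_X\rho_j$, and the coefficients of $\sigma_X$ above degree $\max(1,\deg\eps_X)$ in $\la$ are constant. Let $\sigma_X'$ be the linearization of $\sigma_X$ with respect to $\rho$. For $X$ of type $(m,c)$ we have
$$
\sigma_X=c\la^m+O(\la^{m-1}),\qquad \sigma'_X=cm\,a^{-1}\la^{m-1}+O(\la^{m-2}).
$$
If $D\psi=\rho\psi$, then $\sigma_X=\psi^{-1}X_*\psi$ and $\sigma_Y'(D\sigma_X)=\psi^{-1}Y_*X_*\psi-\sigma_X\sigma_Y$. Together with $(D_XY)_*=D_X(Y_*)+Y_*X_*$ this gives the identity
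\begin{equation}\label{id}
D_X\sigma_Y-D_Y\sigma_X-\sigma_{[X,Y]}=\sigma_Y'(\eps_X)-\sigma_X'(\eps_Y).
\end{equation}

Since $E(H)_*$ is self-adjoint, $\p F/\p u_{n-1}=\frac{n+1}2D(a^{-n})$, whence $\sigma_F=\la^n+O(\la^{n-2})$. Adding $f\la^{-j}$, $j\ge1$, to $\rho$ changes $\eps_F$ by $-nD(f/a)\la^{n-1-j}$ and lower terms. We can therefore remove the leading coefficient of $\eps_F$ as long as it is a total derivative. The process ends with
\begin{equation}\label{J}
\eps_F=n\,\eta\,\la^{-J}+O(\la^{-J-1}),\qquad \eta\not\sim0,\quad J\ge-1,
\end{equation}
or else yields $\eps_F=0$, in which case we put $J=\infty$. Any series so obtained is called a \emph{canonical series} of $F$, and its coefficients are the \emph{canonical densities}. They are conserved for $j<J$.

\begin{lemma}\label{L1}
Let $\rho$ be a canonical series and $G$ a symmetry of type $(m,c)$, $m\ge2$. Then
\begin{equation}\label{tr}
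\eps_G=\phi(\la)\,\p_\la\rho+cm\,\eta\,\la^{m-n-J}+O(\la^{m-n-J-1}),
\end{equation}
where $\phi=O(\la^{2-n})$ has constant coefficients. For $J=\infty$ only the first term is present.

Suppose that $m>n$, $c\ne0$, $J<\infty$, and put $i=J+n-m$. Then
\begin{equation}\label{eta}
cm\,\eta\sim D_G\rho_i+\text{a linear combination of the }\rho_j\text{ with }j\le i-2.
\end{equation}
In particular, $\eta$ is a conserved density, either $i=-1$ or $i\ge1$, and $J\ge1$.
\end{lemma}

\begin{proof}
Let $\xi=\eps_G-cm\eta\la^{m-n-J}$ have degree $k\ge m-n-J$. The right side of \eqref{id} for the pair $F,G$ has degree exactly $k+n-1$, and the left side has degree at most $\max(1,k)$. Hence $k\le2-n$.

Put $\nabla_X=D_X-D\circ\sigma_X'$. Applying $D$ to \eqref{id} gives $\nabla_F\eps_G=\nabla_G\eps_F$, so $\nabla_F\xi=O(\la^{m-J-2})$. Since $\nabla_F(e\la^k)=-nD(e/a)\la^{k+n-1}+\dots$, the leading coefficient of $\xi$ is a constant multiple of $a$. Also $\nabla_F\p_\la\rho=\p_\la\eps_F=O(\la^{-J-1})$. So we may subtract a multiple of $\la^k\p_\la\rho$ from $\xi$ and repeat the argument. This proves \eqref{tr}.

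Formula \eqref{eta} is the coefficient of $\la^{-i}$ in \eqref{tr}. Its right side is conserved because $i<J$, and is trivial if $i=0$ or $i<-1$. Thus $J\ge0$, and $J\ne0$ because $\rho_0\sim0$.
\end{proof}

A symmetry $V$ of order at most 1 has type $(2,0)$. Hence $\eps_V=O(\la^{-1})$ and
\begin{equation}\label{point}
D_Va=D\big(a\,\p V/\p u_1\big).
\end{equation}

\begin{lemma}\label{L2}
If $F$ has no canonical series with $J=\infty$, then every symmetry has the form $G=\beta u+X_g$ with a constant $\beta$, and $D_GH\sim2\beta H+\const\cdot u$.
\end{lemma}

\begin{proof}
Up to sign, the skew-adjoint operator $A=G_*D+DG_*^\dagger$ is the Lie derivative of $D$ along $G$. It is invariant under $F$, so $\Lambda=AD^{-1}$ satisfies $D_F\Lambda=[F_*,\Lambda]$. A formal symmetry $\Lambda$ of order $k>0$ implies all integrability conditions \cite{mss}: the series defined by $\psi^{-1}\Lambda\psi=\const\cdot\la^k$ has $\eps_F=0$, and a shift of $\la$ normalizes $\rho_0$. So $A$ has order at most 1. The leading term of the equation for $\Lambda$ then gives $A=2\beta D$ with $\beta$ constant.

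Write $(G-\beta u)_*=D\circ M+e$, where $e=E(G-\beta u)$. Then $D(M-M^\dagger)D=-eD-D\circ e$. Applying this to 1 shows that $e$ is constant. Cancelling $D$ on the left and applying the result to 1 shows that $e=0$. Hence $M=M^\dagger$, that is, $G-\beta u=X_g$. Finally, $0=[G,F]=X_{D_GH}-2\beta F$.
\end{proof}

Denote by $\theta(X,f)$ a flux of $f$ along $X$, so that $D_Xf=D\theta(X,f)$.

\begin{lemma}\label{L3}
Let $f,g$ be conserved densities of a Hamiltonian flow $B$, in involution with each other. Then
$$
C_B(f,g)=D_B\,\theta(X_f,g)-D_{X_f}\theta(B,g)
$$
is a constant, and $C_B(f,g)=-C_B(g,f)$.
\end{lemma}

\begin{proof}
It is constant because $[B,X_f]=0$. By bilinearity it remains to show that $C_B(f,f)=0$. Put $\gamma=E(f)$, $Y=D\gamma$, $\theta=\theta(B,f)$ and $B_*=D\circ M$. Then $M=M^\dagger$, and $D_B\gamma=MY$ by \eqref{PB}. For arbitrary $X$ write
$$
D_Xf=\gamma X+D\alpha(X),\qquad X\,MY-Y\,MX=D\,W(X,Y),
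$$
where $\alpha$ is a differential operator and $W$ is a skew-symmetric bidifferential operator. Integrating $D_XD_Bf=D_BD_Xf-D_{[B,X]}f$, we get
$$
D_X\theta=\gamma\,MX+W(X,Y)+D_B\big(\alpha(X)\big)-\alpha([B,X]).
$$
There is no constant of integration, since both sides are differential operators in $X$. For $X=Y$ this reads $D_Y\theta=D_B\big(\gamma^2/2+\alpha(Y)\big)=D_B\theta(Y,f)$.
\end{proof}

\section{Classification statement.}

Let $\NN_3=\{3,5,7,9,\dots\}$, and let $\NN_5=\{5,7,11,13,\dots\}$ consist of the elements of $\NN_3$ not divisible by 3.

\begin{theorem}\label{T}
Suppose that equation \eqref{Ham} has a symmetry of order greater than $n$ and is not canonically equivalent to a linear equation. Then for $l=3$ or $l=5$ there are Hamiltonians $H_p$, $p\in\NN_l$, such that
\begin{itemize}
\item[(i)] the flow $X_{H_p}$ has order $p$;
\item[(ii)] the $H_p$ are in involution with each other and with $H$;
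\item[(iii)] $H\sim\sum_{p\le n}\alpha_pH_p+g(x,u)$ for some constants $\alpha_p$ and some function $g$.
\end{itemize}
If $l=5$, then $X_{H_5}$ has no symmetries of orders $2$, $3$, $4$.
\end{theorem}

Thus $X_{H_l}$ satisfies the hypotheses of the classification theorem of \cite{ms3} if $l=3$, and of \cite[Theorem 2]{ms5} if $l=5$. (It is non-linear by Lemma \ref{L4} below.) These two theorems, which are not used in our proof, give the following list. The equivalence in them also allows dilatations and Galilean-type shifts depending on $t$.

\begin{corollary}
Every equation satisfying the hypotheses of Theorem \ref{T} is a symmetry of a Hamiltonian equation equivalent to one with one of the following Hamiltonians:
\begin{gather}
-\frac{u_1^2}{2Q(u)^3}+\frac{P(u)}{Q(u)},\qquad
-\frac{u_1^2}{2u^3}+\frac13P(x)u^3,\qquad \sqrt{u_1+P(u)},\\
\sqrt[3]{u_2+(5u^2+9k)u_1+2u(u^2+k)(u^2+9k)},\label{root1}\\
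\sqrt[3]{u_2}+\frac13c_0u^3+\frac12(c_1x+c_2)u^2+(c_3x^2+c_4x)u,\label{root2}\\
\frac12u_2^2-\frac56u_1^3+\frac52u^2u_1^2+\frac16u^6,\\
\frac{u_2^2}{2u^{10}}-\frac{20u_1^4}{3u^{12}}+\frac{5u_1^3}{3u^{10}}+\frac{5u_1^2(ku+2)^2}{2u^8}
+\frac{20k^3}{3u}+\frac{10k^2}{u^2}+\frac{8k}{u^3}+\frac8{3u^4}.
\end{gather}
Here $P$, $Q$ are polynomials with $\deg P\le4$, $\deg Q\le2$, and $k,c_i$ are constants.
\end{corollary}

\begin{remark}
The theorem does not cover equations for which only a symmetry of order at most $n$ is given, and it says nothing about non-Hamiltonian equations.
\end{remark}

\noindent{\bf Proof of Theorem \ref{T}.} From now on $F$ is non-linear and $G$ is a symmetry of type $(m,1)$ with $m>n$. By Lemma \ref{L1}, $a$ is a conserved density. In Sections \ref{sec:sym} and \ref{sec:ord} we find the orders of the canonical densities and show that, apart from degenerate cases, the theorem follows from $J=\infty$. Cases A, B and C establish this equality and deal with the degenerate cases.

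\subsection{Leading symbols.}\label{sec:sym}
For a function $f$ define the polynomials
$$
f^{(d)}(k_1,\dots,k_d)=\sum\frac{\p^df}{\p u_{i_1}\cdots\p u_{i_d}}\,(ak_1)^{i_1}\cdots(ak_d)^{i_d}.
$$
We put $k_{ij}=k_i+k_j$, $\omega=e^{2\pi i/3}$ and
\begin{gather*}
\Pi_m(k_1,\dots,k_d)=k_1^m+\dots+k_d^m-(k_1+\dots+k_d)^m,\\
I_2=k_1^2+k_1k_2+k_2^2,\qquad I_3=k_1k_2k_{12},\qquad T=k_{12}k_{13}k_{23}.
\end{gather*}
We use the following theorem of Beukers \cite{beu,sw}: \emph{for distinct $m,n\ge2$ the greatest common divisor of $\Pi_m$ and $\Pi_n$ divides $I_3I_2^2$ if $d=2$, divides $T$ if $d=3$, and equals $1$ if $d\ge4$.}

Let
$$
\mu=\max\big(\deg F^{(2)}-n,\ \tfrac12(\deg F^{(3)}-n)\big),
$$
and let $f_d$ be the homogeneous part of $F^{(d)}$ of degree $n+(d-1)\mu$. Then $f_2$ and $f_3$ are not both zero. In computations with parts of top degree the coefficients behave as constants, since differentiating a coefficient does not raise the degree. In particular, the Hamiltonian form of $F$ gives
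\begin{equation}\label{chi}
f_d=(k_1+\dots+k_d)\,\chi_{d+1}(k_0,k_1,\dots,k_d),\qquad k_0=-k_1-\dots-k_d,
\end{equation}
with a symmetric polynomial $\chi_{d+1}$, whenever $\deg F^{(d)}\le n+(d-1)\mu$. Define rational functions $b_2(k_1,k_2)$ and $b_3(k_1,k_2,k_3)$ by
\begin{equation}\label{b}
\Pi_nb_2=f_2,\qquad \Pi_nb_3=f_3+\sum_{\rm cyclic}f_2(k_{12},k_3)\,b_2(k_1,k_2).
\end{equation}

\begin{lemma}\label{L4}
Let $Y$ be a symmetry of type $(p,c)$, $p\ge2$. Then $\deg Y^{(d)}\le p+(d-1)\mu$ for $d=2,3$, and the parts $y_d$ of these degrees satisfy
$$
c\,\Pi_pb_2=y_2,\qquad c\,\Pi_pb_3=y_3+\sum_{\rm cyclic}y_2(k_{12},k_3)\,b_2(k_1,k_2).
$$
\end{lemma}

\begin{proof}
Up to terms of lower degree, the part of $[F,Y]^{(d)}$ involving $Y^{(d)}$ or $F^{(d)}$ is
\begin{equation}\label{hom}
\Pi_nY^{(d)}-c\,\Pi_pF^{(d)}.
\end{equation}
The rest is bilinear in $F^{(i)}$ and $Y^{(j)}$ with $i+j=d+1$, $i,j\ge2$. The bound follows by induction on $d$.

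The top parts define vector fields $\bar F=v_n+\frac12f_2(v,v)+\frac16f_3(v,v,v)$ and $\bar Y=c\,v_p+\dots$ with constant coefficients, which commute modulo quartic terms. By \eqref{b}, the formal substitution
\begin{equation}\label{nf}
v=w+\tfrac12b_2(w,w)+\tfrac16b_3(w,w,w)
\end{equation}
turns $\bar F$ into $w_n$. A field commuting with $w_n$ has no quadratic or cubic terms, since $\Pi_n\ne0$. So \eqref{nf} turns $\bar Y$ into $c\,w_p$, which is the assertion.
\end{proof}

Applying Beukers' theorem to $F$ and $G$, we see that $I_3I_2^2b_2$ is a polynomial, and that $Tb_3$ has no poles other than those of the $b_2(k_i,k_j)$, with no greater multiplicities. By \eqref{chi}, $b_2=k_{12}b$, where $b=\chi_3/\Pi_n$ is symmetric in $k_0,k_1,k_2$. Since $k_{12}$ is a simple factor of $\Pi_n$, the product $I_3I_2^2b$ is a polynomial in $I_2,I_3$.

\begin{lemma}\label{L5}
If $b_2$ has a pole along $I_2=0$, then this pole is simple, and $k_{12}(k_1-\omega k_3)b_3$ is regular and non-zero at the point $(\omega,-\omega,1)$.
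\end{lemma}

\begin{proof}
By symmetry the pole has the same order $e$ on both lines $I_2=0$. Put $L=k_1-\omega k_3$. At the given point $b_2(k_1,k_2)$ and $b_2(k_2,k_3)$ are regular, so $k_{12}L^eb_3$ is regular. On $L=0$ we have $\Pi_n(k_1,k_3)=0$, hence $\Pi_n(k_1,k_2,k_3)=\Pi_n(k_{13},k_2)$. Therefore \eqref{b} gives
$$
k_{12}L^eb_3=k_{12}\,b_2(k_{13},k_2)\cdot L^eb_2(k_1,k_3)\qquad\text{on }L=0 .
$$
The last factor does not vanish. Since $k_{13}=-\omega k_1$ on $L=0$, the function $b_2(k_{13},k_2)$ has a pole of order $e$ at $k_{12}=0$. Both assertions follow.
\end{proof}

\begin{lemma}\label{L6}
The number $\mu$ is one of $2,1,0,-1,-2,-4$, and $b$ is, respectively, a multiple of
\begin{equation}\label{list}
\frac{I_3}{I_2},\qquad 1,\qquad \frac{I_2}{I_3},\qquad \frac1{I_2},\qquad \frac1{I_3},\qquad \frac1{I_2I_3}.
\end{equation}
It is non-zero for $\mu=2,-2,-4$. If $\mu\ge0$, then $a$ has order $\mu$, and otherwise $a=a(x)$.

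If $\mu\le0$, the bound of Lemma \ref{L4} holds for all $d$. In this case $F$ and its symmetries are polynomial in $u_1,u_2,\dots$, and for $\mu<0$ also in $u$.
\end{lemma}

\begin{proof}
Each $F^{(d)}$ has degree at most $n$ in $k_1$, and its coefficient at $k_1^n$ is $a^n(a^{-n})^{(d-1)}$. In particular, $a$ does not depend on $u_i$ for $i>\mu$.

Let $f_2\ne0$. By Lemma \ref{L5}, $b$ is a combination of monomials $I_3^iI_2^j$ with $i,j\ge-1$ and $3i+2j=\mu-1$. As $k_1\to\infty$, such a monomial behaves as $k_1^{2(i+j)}k_2^i$, while $b$ is bounded. So $i+j\le0$, which leaves the list \eqref{list}. In the first three cases $f_2$ contains $k_1^nk_2^\mu$, so $a$ depends on $u_\mu$.

Let $f_2=0$, and write $b_3=(k_1+k_2+k_3)Q/T$. Both $Tb_3$ and $\Pi_nQ=T\chi_4$ are polynomials, and $k_1+k_2+k_3$ does not divide $\Pi_n$. Hence $Q$ is a polynomial in the elementary symmetric functions $e_2,e_3,e_4$ of $k_0,\dots,k_3$. It has total degree $2\mu+2$ and degree at most 2 in $k_1$. The functions $e_2,e_3,e_4$ are quadratic in $k_1$ with leading coefficients $-1$, $-k_{23}$, $-k_2k_3$. So $Q$ is proportional to $1$, $e_2$, $e_3$ or $e_4$, and $\mu=-1,0,\frac12$ or $1$. In the last three cases $f_3$ contains $k_1^n$, $k_1^nk_2$ or $k_1^nk_2k_3$, so $a$ depends on $u$, $u_1$ or $u_1$ respectively. This also excludes $\mu=\frac12$.

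Now let $\mu\le0$. By \eqref{hom}, the bound holds for all symmetries as long as it holds for $F$. Suppose it first fails for $F$ at some $d\ge4$, and let $f$ be the top part of $F^{(d)}$. Then $\Pi_n$ divides $\Pi_mf$, and hence $f$. The sum $k_1+\dots+k_d$ also divides $f$. As $f$ has degree at most $n$ in each variable, it is proportional to $(k_1+\dots+k_d)\Pi_n$. This polynomial contains $k_1^nk_2$, so $a$ depends on $u_1$, a contradiction. Polynomiality follows from the bound.
\end{proof}

\begin{remark}\label{R2}
Lemmas \ref{L4}--\ref{L6} use only the equations $[F,Y]^{(d)}=0$ with $d\ge2$. They remain true if a symmetry is replaced by a flow of type $(p,c)$, with $c$ constant, whose commutator with $F$ is linear.
\end{remark}

\begin{lemma}\label{L7}
If $\mu\le0$ and $u^2$ is conserved, then one can take $H\in\PP$, and $F$ has a canonical series with $J=\infty$ and all $\rho_j\in\PP$.
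\end{lemma}

\begin{proof}
By \eqref{PB} and Lemma \ref{L6}, $E(H)\in\PP$, so we can take $H\in\PP$. If all $\rho_j\in\PP$, the coefficients of $\eps_F$ lie in $\PP$ and vanish at constants. Hence the construction of a canonical series stays in $\PP$.

Suppose that $J<\infty$. By Lemma \ref{L1}, $nX_\eta=[F,X_{\rho_J}]$ is a symmetry. At constants its linearization is a commutator of operators with constant coefficients, so it vanishes. A symmetry of order $p\ge2$ has the non-vanishing leading coefficient $c\,a^{-p}$. Therefore $X_\eta$ has order at most 1, and $E(\eta)$ depends on $u$ only. At constants $E(\eta)=\p\eta/\p u=0$. So $\eta\sim0$, a contradiction.
\end{proof}

\subsection{Orders of the canonical densities.}\label{sec:ord}
For a canonical series put
$$
H_p=\rho_{p-2-2\mu},\qquad S_p=X_{H_p}.
$$
Define $\kappa$ by $\chi_3(0,k,-k)=n\kappa k^{n-1+\mu}$. Equivalently, $k\,b_2(k,\la)\to-\kappa\la^{1+\mu}$ as $k\to0$. By \eqref{list}, $\kappa=0$ for $\mu=2,\pm1$, and $\kappa\ne0$ for $\mu=-2,-4$.

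\begin{lemma}\label{L8}
For $1\le p\le J+2+2\mu$ the flow $S_p$ has type $(p,c_p)$. Here $c_p=0$ for even $p$, and $\sum_{i\ge0}c_{2i+1}z^i=R(z)$ is given by the table
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{r|l|l}
\mu&R(z)&\\ \hline
2&\nu(z^2+z^3)/(1-z^3)&\nu\ne0\\
1&\nu z/(1-z)&\nu=-a^3a_{u_1u_1}\\
0&aa_{uu}+\nu z/(1-z)&\nu=2aa_{uu}-a_u^2\\
-1&(\nu+\nu'z+\nu z^2)/(1-z^3)&R\ne0;\ \ \nu'=\nu\text{ if }b=0\\
-2&\nu/(1-z)&\nu=-a^2\kappa^2\\
-4&\nu z/(1-z^3)&\nu=-a^2\kappa^2
\end{array}
$$
If $\mu=-2$ and $a=1$, then $\kappa=\kappa(x)$ and $\rho_1=-\kappa u+\gamma(x)$ for some function $\gamma$.

If $R$ has a pole, no symmetry has positive even order. If $b_2$ has a pole along $I_2=0$, no symmetry has positive order divisible by $3$.
\end{lemma}

\begin{proof}
Say that $f$ has \emph{weight} $\le w$, where $w\ge0$, if $\deg f^{(d)}\le w+d\mu$ for $d=1,2$. Weights add under multiplication, $a^{\pm1}$ has weight $\le0$, and $\p F/\p u_i$ has weight $\le n-i$. The operator $D_F$ raises the weight by at most $n$. Also, $f$ has weight $\le w$ if and only if $Df$ has weight $\le w+1$. The equation $[\eps_F]_{j-n+1}=0$ expresses $D(\rho_j/a)$ through the preceding densities. By induction, $\rho_j$ has weight $\le j+1$ for $j\le J+n-2$.

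The parts of top weight form a series $a\big(\la+r_1(v)+\frac12r_2(v,v)\big)$ that satisfies the same equations for $\bar F$, modulo cubic terms. In degree $d$ these equations express $\Pi_n(k_1,\dots,k_d,\la)\,r_d$ through known terms. So they determine $r_1$ and $r_2$ up to $O(\la^{1-n-J})$. An exact solution is the logarithmic derivative of $\psi$, where $\psi$ is the linearization of \eqref{nf} applied to $e^{\la x+\la^nt}$. Expressing it through $v$, we find
\begin{equation}\label{r}
\begin{aligned}
r_1&=k_1b_2(k_1,\la),\\
r_2&=k_{12}\big[b_3(k_1,k_2,\la)-b_2(k_1,\la)b_2(k_2,\la)-b_2(k_{12},\la)b_2(k_1,k_2)\big].
\end{aligned}
\end{equation}
This gives the formula for $\rho_1$ when $\mu=-2$, since then $\rho_1^{(2)}=0$.

Let $\Theta(k,\la)$ be the value of $r_2$ at $k_1=-k_2=k$. It is even in $k$ and homogeneous of degree $1+2\mu$, so we can define $R$ by
$$
a^2\Theta=\la^{1+2\mu}R(z),\qquad z=k^2/\la^2 .
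$$
The operator $E(\rho_j)_*$ has order at most $j+1+2\mu$, and its symbol of this degree is $a[\Theta]_j$. This proves the statement about the type of $S_p$. It remains to find $R$.

Since $\Pi_n(k_1,k_2,\la)=\Pi_n(k_1,k_2)+\Pi_n(k_{12},\la)$, definition \eqref{b} gives
\begin{multline*}
\Pi_n(k_1,k_2,\la)\big[b_3-b_2(k_{12},\la)b_2(k_1,k_2)\big]=f_3-f_2(k_1,k_2)b_2(k_{12},\la)\\
+f_2(k_1+\la,k_2)b_2(k_1,\la)+f_2(k_2+\la,k_1)b_2(k_2,\la).
\end{multline*}
Letting $k_{12}\to0$, we obtain
\begin{equation}\label{Theta}
n(k^{n-1}-\la^{n-1})\frac{\Theta}{\la}=\chi_4(k,-k,\la,-\la)+U(k,\la)+U(-k,\la)+n\kappa^2k^{n-1}(k\la)^\mu,
\end{equation}
where $U(k,\la)=\chi_3(k+\la,-k,-\la)\,b_2(k,\la)$. The function $U$ is symmetric and homogeneous of even degree, and has at most a simple pole at $k=0$. Hence $U(k,\la)+U(-k,\la)$ is symmetric and regular at $k=0$. It follows that $R$ is regular at $z=0$ and
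\begin{equation}\label{FE}
R(z)+z^\mu R(1/z)=a^2\kappa^2z^{\mu/2}.
\end{equation}

By \eqref{r}, $\Theta$ differs by a monomial from the restriction of $k_{12}b_3$ to $k_{12}=0$. From the description of the poles of $b_3$ and Lemma \ref{L5} we conclude that $R$ has at most a simple pole at $z=1$. It has simple poles at $z=\omega,\omega^2$ precisely when $b_2$ has a pole along $I_2=0$, and it has no other finite poles.

Moreover, $\Theta=O(\la)$, and $a[\Theta]_{-1}$ is the part of $a^{(2)}(k,-k)$ of degree $2\mu$. So $R=O(z^2)$ for $\mu=2$, $R=-a^3a_{u_1u_1}z+O(z^2)$ for $\mu=1$, and $R(0)=aa_{uu}$ for $\mu=0$. Substituting a polynomial divided by $1-z$ or $1-z^3$ into \eqref{FE} now gives the table. The pole at $\omega$ shows that $R\ne0$ for $\mu=2$, and for $\mu=-1$ with $b\ne0$. If $\mu=-1$ and $b=0$, then $b_3$ is a non-zero multiple of $(k_1+k_2+k_3)/T$, so $R$ is a non-zero multiple of $1/(1-z)$.

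Finally, we apply Lemma \ref{L4} to a symmetry of order $p\ge2$. If $p$ is even, then $\Pi_p(k,-k,\la)\ne0$, so $b_3$ has no pole along $k_{12}=0$ and $R$ has no poles. If $3\mid p$, then $\Pi_p(\omega,1)\ne0$, so $b_2$ has no pole along $I_2=0$.
\end{proof}

\begin{lemma}\label{L9}
Suppose that $J=\infty$ and $R$ has a pole. Then $\eps_{S_p}=0$ for all $p$, and the conclusions of Theorem \ref{T} hold. Moreover, $\mu\ne-4$ and $\nu\ne0$.
\end{lemma}

\begin{proof}
All $S_p$ are symmetries, and their orders are unbounded. By Lemma \ref{L1}, $\eps_{S_p}=\phi_p\,\p_\la\rho$ with $\phi_p=O(\la^{-1})$. If $\phi_p=\alpha\la^{-k}+\dots$ with $\alpha\ne0$, then
$$
D_{S_p}\rho_{j+k+1}\sim-\alpha j\rho_j+\text{a linear combination of the preceding densities}.
$$
So, for this fixed $p$, the densities $D_{S_p}H_q$ generate flows of unbounded order. But $D_{S_p}H_q\sim-D_{S_q}H_p$, and by the formula for $\eps_{S_q}$ this is equivalent to a combination of the finitely many $H_i$ with $i<p$. Hence $\phi_p=0$, which proves (ii).

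If $b_2$ has no pole along $I_2=0$, the table gives $c_p=\nu\ne0$ for $p\in\NN_3$, and we take $l=3$. Otherwise $c_3=0$ by the last statement of Lemma \ref{L8}. This excludes $\mu=-4$ and gives $\nu'=0$ for $\mu=-1$. Then $c_p=\nu\ne0$ for $p\in\NN_5$, and we take $l=5$.

In both cases Lemma \ref{L8} shows that every symmetry of order greater than 1 has its order in $\NN_l$. Subtracting multiples of the $S_p$ from $F$ therefore leads to a Hamiltonian flow of order at most 1, which proves (iii). If $l=5$, then $S_5$ has the same $\mu$ and $b_2$ as $F$ by Lemma \ref{L4}. So the same restriction on orders applies to its symmetries.
\end{proof}

If $\mu=1$ and $\nu=0$, then $a$ is linear in $u_1$, so $a\,dx$ is a 1-form on the $(x,u)$-plane. Choose $y(x,u)$ with $dy$ proportional to this form, and complete it to a canonical transformation. The new function $a$ does not depend on $v_y$, so the new $\mu$ is at most 0. It therefore suffices to consider
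$$
{\bf (A)}\ \mu<0,\qquad {\bf (B)}\ \mu=0,\qquad {\bf (C)}\ \mu>0,\ \nu\ne0 .
$$
Except in Subcase B.2, $R$ has a pole, and we only have to find a canonical series with $J=\infty$. In doing so we may assume that there is none, so that Lemma \ref{L2} applies.

\subsection{Case A}
A linear canonical transformation gives $a=1$. By Lemma \ref{L6}, the top parts $f_d$ of all the $F^{(d)}$, with coefficients frozen at a generic point, define a polynomial Hamiltonian equation with constant coefficients. It has the same $\mu$ and $R$, and the top parts of $G$ give it a symmetry of order $m$. Lemmas \ref{L7} and \ref{L9}, applied to this equation, show that $\mu\ne-4$ and $\nu\ne0$.

We return to $F$. The order $m$ is odd. In Lemma \ref{L1} we have $i\ge1$, since $\rho_{-1}=1$. Hence $J\ge3$.

{\bf Subcase A.1.} Let $\mu=-1$. Then $\rho_1=H_1$ is conserved and its flow has type $(1,\nu)$. By \eqref{point}, $\nu$ is constant. After a shift of $u$ by a function of $x$ we have $\rho_1\sim\nu u^2/2$, and Lemma \ref{L7} applies.

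{\bf Subcase A.2.} Let $\mu=-2$. No non-zero function $\gamma(x)$ is a symmetry, because the derivative of $F_*\gamma$ with respect to $u_{n-2}$ is $n\kappa\gamma$. Since $X_{\rho_1}=-\kappa'(x)$ is a symmetry, $\kappa$ is constant. After a shift of $u$ we have $\rho_3=H_1\sim-\kappa^2u^2/2$. If $J>3$, Lemma \ref{L7} applies.

Suppose that $J=3$. Then $i=1$, and \eqref{eta} reads $m\eta\sim-\kappa G\sim-\kappa\beta u$, where $\beta\ne0$ is the constant from Lemma \ref{L2}. On the other hand, $n\eta\sim-\kappa^2\p_xH$ by \eqref{PB}. So we can take
$$
H=\alpha xu+h,\qquad F=\alpha+X_h,\qquad h\in\PP,\qquad \beta=m\kappa\alpha/n .
$$
We have $[\sigma_F]_1=-\kappa(\alpha x+E(h))+\const$, and the preceding coefficients of $\sigma_F$ are constant. Since $\p_xF=0$, it follows that $\sigma_F'(\p_x\rho)=-\kappa\alpha\la^{-1}+\dots$, that is,
$$
\p_x\rho=-(\kappa\alpha/n)\la^{-n}+\dots
$$
The function $V=\p_xG$ is a symmetry. By \eqref{tr}, $\eps_G=O(\la^{-1})$, so $\sigma_V+\sigma_G'(\p_x\rho)=\p_x\sigma_G=O(\la^{-1})$. Thus $\sigma_V=\beta\la+\dots$, and $V-\beta u_1$ depends only on $x$ and $u$. As $E(V)=\p_xE(G)=0$, it depends only on $x$. Being a symmetry, it vanishes.

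So $G=\beta xu_1+G_0$ with $G_0\in\PP$ and $E(G_0)=2\beta$. At constants $F=\alpha$ and $G=2\beta u+\const$. Hence $[F,G]=2\alpha\beta\ne0$ there, a contradiction.

\subsection{Case B}
Here $a=a(x,u)$ and $a_u\ne0$.

{\bf Subcase B.1.} Let $\nu\ne0$, and suppose there is a conserved density $g(x,u)$ with $X_g\ne0$. Write $X_g=\xi u_1+\tau$, where $\xi=g_{uu}$. Equation \eqref{point} gives $\xi_u=0$ and $a_u\tau=\p_x(a\xi)$, so $\xi=\xi(x)\ne0$. A linear canonical transformation makes $g\sim u^2$, and Lemma \ref{L7} applies.

{\bf Subcase B.2.} Let $\nu=0$. Then $\sqrt a$ is linear in $u$, and a linear canonical transformation gives $a=u^2$. This density is conserved, so we can take $H$ and $\rho$ as in Lemma \ref{L7}. Transformation \eqref{rec} leads to a Hamiltonian flow $\t F$ with $\t a=1$.

We show that it also applies to any symmetry $Y$ of order at least 2. By \eqref{tr}, $\eps_Y=O(\la^{-1})$. The symmetry $V=\p_xY$ therefore has $\sigma_V=\p_x\sigma_Y=O(\la)$, so its order is at most 1. Equation \eqref{point} gives $V=\xi(x)u_1+\xi'u/2$. Hence
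$$
Y=Y_0+Z,\qquad Y_0\in\PP,\qquad Z=\zeta(x)u_1+\zeta'u/2,\qquad \zeta'=\xi .
$$
The equation $[\eps_Y]_0=0$ says that $D_Y\ln a-[\sigma_Y]_0$ is constant. The contribution of $Y_0$ to this expression does not depend on $x$, and that of $Z$ is $\zeta'/2$. So $\zeta'$ is constant. The density $u^2$ has the flux $\zeta u^2$ along $Z$, and hence the flux $[\sigma_{Y_0}]_{-1}\in\PP$ along $Y_0$. In particular, $Y_0$ vanishes at constants. Thus $\t Y=\t Y_0-\zeta'w/2$ is a local flow of the same order as $Y$, independent of $y$, and $[\t F,\t Y]=\alpha w_y$ for a constant $\alpha$.

If $\t F$ is linear, it has constant coefficients. Then (i)--(iii) hold for $\t F$ with $l=3$ and $\t H_{2j+1}=(\p_y^jw)^2$.

Otherwise $\t F$ has $\mu<0$, and $\t F$ and $\t Y$ are polynomials, by Remark \ref{R2} applied to $\t G$ and $\t Y$. Both vanish at $w=0$, so their commutator has no linear term, and $\alpha=0$. Thus $\t G$ is a symmetry of $\t F$. Lemmas \ref{L7} and \ref{L9} prove the theorem for $\t F$, with Hamiltonians in $\PP$.

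In both cases (i)--(iii) carry over to $F$ by Section \ref{sec:tr}. If $l=5$, the same argument with $X_{H_5}$ in place of $F$ takes a symmetry of order 2, 3 or 4 to such a symmetry of $X_{\t H_5}$, and there are none.

{\bf Subcase B.3.} It remains to suppose that $X_g=0$ for every conserved density $g(x,u)$. In particular $X_a=0$, so a shift of $u$ and a rescaling of $t$ give $a=u$, $\nu=-1$. We treat this subcase together with Case C.

\subsection{Case C and Subcase B.3}
Put $l=5$ if $\mu=2$ and $l=3$ otherwise. Let $K=S_l$. Its Hamiltonian is $a$ in Case C and $\rho_1$ in Subcase B.3. By Lemma \ref{L8},
$$
a\not\sim0,\qquad S_p=0\ \text{ for }p<l,\qquad c_p\in\{0,\nu\},\qquad c_l=c_{l+2}=\nu\ne0 .
$$
We put $c_p=0$ for all $p<l$. The plan is to prove that $K$ is integrable and then that $F$ preserves its canonical series.

\medskip
{\bf Step 1.} \emph{The flow $K$ commutes with $F$, so that $\nu$ is constant, and $K$ has a symmetry of order greater than $l$. There is a canonical series of $K/\nu$ with the same $H_l$ whose index $J_K$ in \eqref{J} satisfies $J_K+2+2\mu>l+2$.}

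\smallskip
\emph{Case C.} Here $[F,K]=0$ because $a$ is conserved. It suffices to find a Hamiltonian flow $B$ of order at least $l+2$ that conserves $a$. Indeed, $B$ is then a symmetry of $K$, and \eqref{eta} for this pair excludes $i=-1$. So $J_K\ge3$, which is enough since $l=1+2\mu$.

We have $n\ge l$ by Lemma \ref{L8}. If $n>l$, take $B=F$. If $n=l$ and $J>1$, take $B=S_{l+2}=X_{\rho_1}$, for which $\eps_B=O(1)$ by \eqref{tr}.

We show that $n=l$, $J=1$ is impossible. In that case $\eps_K=O(\la^{-1})$ and $[\eps_K]_1=\nu n\eta$. For $n=5$ the last equality follows from \eqref{tr}. For $n=3$ it is the coefficient of $\la$ in \eqref{id} for $F,K$, whose left side is $C_F(a,a)=0$.

Put $X=X_{\rho_1}$. It has type $(n+2,\nu)$, and $[F,X]=nX_\eta$ is a symmetry by Lemma \ref{L1}. Let $X_\eta$ have type $(r,\alpha)$ with the least possible $r\ge n$. Identity \eqref{id} reads
$$
\sigma_F'(\eps_X)+D_F\sigma_X-D_X\sigma_F=n\sigma_{X_\eta}+\sigma_X'(\eps_F).
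$$
Comparing degrees as in Lemma \ref{L1}, we find $\eps_X=e\la^{r-n+1}+\dots$, where $e=\alpha a$ if $r>n$ and $e=\alpha a+\nu(n+2)\eta$ if $r=n$. If $r>n$, then $e\sim0$, so $\alpha=0$, contrary to the choice of $r$. Hence $r=n$ and
$$
e\sim D_Xa\sim-D_K\rho_1\sim-\nu n\eta,\qquad\text{that is,}\qquad \alpha a+\nu(2n+2)\eta\sim0 .
$$
The flow of the last density has type $\big(n,(2n+3)\nu\alpha\big)$. Thus $\alpha=0$ and $\eta\sim0$, a contradiction.

\smallskip
\emph{Subcase B.3.} We begin with a formula. Let $B=X_f$ be a symmetry of $K$ of type $(p,c)$, $p\ge3$, such that $D_B\rho_1\sim\alpha u$, $\eps_B=O(\la^{-1})$ and $\eps_K=O(\la^{2-p})$. Up to constants, the fluxes $[\sigma_B]_{-1}$ and $[\sigma_K]_{-1}$ of $u$ are $E(f)$ and $E(\rho_1)$. By \eqref{PB}, the coefficient of $\la$ in \eqref{id} for $B,K$ gives $\alpha u=-3[\eps_B]_1-cp\,[\eps_K]_{p-2}$. Hence
\begin{equation}\label{cas}
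4\alpha u\sim-cp\,D_K\rho_{p-2}.
\end{equation}

We have $D_F\rho_1\sim\alpha u$ for some constant $\alpha$. This is clear if $J>1$. If $J=1$, it follows from \eqref{eta} with $i=-1$ and Lemma \ref{L2}. So $[F,K]=0$, and $\eps_K=O(\la^{-1})$ by \eqref{tr}.

If $n>3$, put $B=F$. If $n=3$, then \eqref{cas} applied to $F$ gives $\alpha=0$. The conserved density $H+\rho_1$ then generates a flow of order at most 1, so $F=-K$ by the assumption of B.3, and we put $B=G$. In both cases $B$ is a symmetry of $K$ of odd order at least 5, and
$$
D_Bu\sim\beta u,\qquad D_B\rho_1\sim2\beta\rho_1+\const\cdot u
$$
for some constant $\beta$.

We now continue $\rho$ to a canonical series of $-K$. This changes only the $\rho_j$ with $j\ge3$, and $J_K\ge2$ since $K$ conserves $\rho_1$. Suppose that $J_K\le3$. In Lemma \ref{L1} for the pair $-K,B$ we then have $i=\pm1$, and so $J_K=3$. If $i=1$, then $\eps_B=O(\la^{-1})$ and $\beta=0$. For either value of $i$, \eqref{eta} gives $D_K\rho_3\sim-\alpha'u$ with a constant $\alpha'\ne0$. So $S_5=X_{\rho_3}$ is a symmetry of $K$ of type $(5,-1)$, with $D_{S_5}\rho_1\sim\alpha'u$ and $\eps_{S_5}=O(\la^{-1})$. Formula \eqref{cas} gives $4\alpha'=-5\alpha'$, a contradiction. Hence $J_K\ge4$.

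\medskip
From now on $\rho$ is the canonical series of $K/\nu$ found in Step 1. Sections \ref{sec:sym} and \ref{sec:ord} apply to $K/\nu$, with the same $a$, $\mu$ and $\nu$. We write $\langle\xi\rangle_q=[\xi]_{q-2-2\mu}$, so that $\langle\rho\rangle_q=H_q$.

\medskip
{\bf Step 2.} \emph{We have $J_K=\infty$.}

Suppose not, and put $s=J_K+2+2\mu>l+2$. The first non-zero coefficient of $\eps_K$ is $\langle\eps_K\rangle_s=\nu l\eta$ with $\eta\not\sim0$. The flows $S_p$ with $p<s$ commute with $K$. Let $N$ be the least value of $p+q$ for which $p<s$ and $\langle\eps_{S_p}\rangle_q\ne0$. Then $N\le l+s$. Put
$$
e_p=\langle\eps_{S_p}\rangle_{N-p}\quad(p<s),\qquad e_l=\nu l\,\eta' .
$$
Thus $\eta'=\eta$ if $N=l+s$, and $\eta'=0$ otherwise. Since $e_p\sim D_{S_p}H_{N-p}$, skew-symmetry in \eqref{PB} gives
\begin{equation}\label{one}
e_p+e_q\sim0\qquad\text{for }p+q=N,\quad p,q<s .
\end{equation}

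Let $l\le p<s$ and $q=N+1-l-p$. Then $q<s$, and by the choice of $N$ both $\langle\sigma_K\rangle_q$ and $\langle\sigma_{S_p}\rangle_q$ are fluxes of $H_q$. The coefficient $\langle\cdot\rangle_q$ in \eqref{id} for $K,S_p$ gives
\begin{equation}\label{C}
a\,C_K(H_p,H_q)=\nu l\,(c_pp\,\eta'-e_p).
\end{equation}
This also holds for $p<l$, $q<s$, when both sides vanish. By Lemma \ref{L3},
\begin{equation}\label{two}
e_p+e_q=(c_pp+c_qq)\,\eta'\qquad\text{for }p+q=N+1-l,\quad p,q<s .
\end{equation}

If $N<l+s$, then by \eqref{C} all $e_p$ are constant multiples of $a$. As $a\not\sim0$, relation \eqref{one} is an equality. With \eqref{two} it gives $e_p=-e_{N-p}=e_{p+1-l}$ for $l\le p<s$. Since $e_p=0$ for $p<l$, all $e_p$ vanish, contrary to the choice of $N$.

So $N=l+s$. Summing \eqref{two} over $2\le p<s$ and \eqref{one} over $l<p<s$, we get
$$
\sum_{l\le p<s}e_p=\sum_{l\le p<s}c_pp\,\eta,\qquad \sum_{l<p<s}e_p\sim0 .
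$$
Since $e_l=c_ll\eta$, it follows that $\big(\sum_{l<p<s}c_pp\big)\eta\sim0$. The sum is $\nu$ times a positive integer, because $s>l+2$. Hence $\eta\sim0$, a contradiction.

\medskip
{\bf Step 3.} \emph{We have $\eps_F=0$.}

By Lemma \ref{L9} applied to $K/\nu$, all $\eps_{S_p}$ vanish. Suppose that $\eps_F\ne0$. By Lemma \ref{L1} its first non-zero coefficient is $\langle\eps_F\rangle_s=\alpha a$, where $\alpha$ is constant and $s\ge l+2\mu$.

If $s=l$, we are in Subcase B.3, and \eqref{cas} with $B=F$ gives $\alpha=0$.

Let $s>l$. The flow $F$ conserves the $H_p$ with $p<s$. For $p,q\ge2$ with $p+q=s+1$, the coefficient $\langle\cdot\rangle_q$ in \eqref{id} for $F,S_p$ gives $C_F(H_p,H_q)=c_pp\,\alpha$. By Lemma \ref{L3}, $(c_pp+c_qq)\alpha=0$. Taking $p=l$, we again get $\alpha=0$.

Thus $\rho$ is a canonical series of $F$ with $J=\infty$, and Lemma \ref{L9} completes the proof of Theorem \ref{T}. \hfill$\square$

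\subsection{Integrability of the equations with Hamiltonians \eqref{root1} and \eqref{root2}}
A linear equation $u_t=F$ has the symmetries $F_*^k(F)$, $k\ge1$. So Theorem \ref{T} shows that every equation \eqref{Ham} with one symmetry of order greater than $n$ has symmetries of arbitrarily high order.

For the Hamiltonians \eqref{root1} and \eqref{root2}, a symmetry of order seven was found in \cite{ms5}, but integrability was not proved there. By Theorem \ref{T} this one symmetry is enough: both equations have infinite hierarchies of commuting flows.

\end{document}
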